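\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nR}{\prescript{\nu}{}{R}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Radix sort bridges]{Radix sort bridges: all limits and sharp rates}
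\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Inserting independent binary strings with a common diffuse distribution $\nu$ into a trie produces a Markov chain of radix sort trees. Evans and Wakolbinger proved that these chains are the extremal infinite bridges of the chain driven by fair coin tossing. We sharpen their theorem in two directions. First, we identify the space of all limits of the Doob--Martin kernel along growing trees, harmonic or not, with an explicit quotient of the probability measures on $\{0,1\}^\infty$. Convergence is decided by trees with at most three leaves, and extremality by trees with two. Second, we give the theorem a sharp quantitative form. The first $n$ steps of the bridge to \emph{any} tree with $N$ leaves are at total variation distance exactly $1-\prod_{i<n}(1-i/N)$ from the set of infinite bridges. For every $\nu$ we determine, up to absolute constants, the expected distance between the first $n$ steps of the chain and those of the bridge to its state at time $N$. For a class of sources that includes memoryless and Markov sources with positive probabilities, this distance is asymptotic to $\operatorname{erf}\sqrt{n^2\log n/(8HN)}$, where $H$ is the entropy. Its threshold is therefore $n\asymp\sqrt{N/\log N}$, and no source has a later one.
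\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S:intro}

A \emph{trie}, or \emph{radix sort tree}, stores finitely many infinite binary strings by keeping just enough initial letters of each string to tell it from the others. Reading the leaves from left to right sorts the strings. For independent, identically distributed strings, parameters such as the size, height and path length of this tree have been studied at length; see \cite{Knuth, Mahmoud, Szp, Janson}.

Evans and Wakolbinger \cite{EW} regarded the successive tries as a Markov chain and found all the ways of conditioning that chain on its remote future. In this paper we determine which sequences of conditionings at a finite time $N$ converge, what all of their limits are, and how far a conditioning at time $N$ is from a conditioning at infinity.

We need some notation, for which we mostly follow \cite{EW}. Let $\{0,1\}^\star$ be the set of finite binary words, including the empty word $\emptyset$. Write $u\le v$ if $u$ is a prefix of the finite or infinite word $v$, and $z\wedge z'$ for the longest common prefix of two distinct strings. The \emph{children} $u0$ and $u1$ of $u$ are \emph{siblings}, and $\bar a:=1-a$ for a letter $a$. Put $\tau(u):=\{z\in\{0,1\}^\infty: u\le z\}$. Let $\cP$ be the compact metrizable space of probability measures on $\{0,1\}^\infty$ with the weak topology. We call its elements \emph{sources}, abbreviate $\nu(\tau(u))$ to $\nu(u)$, and denote fair coin-tossing measure by $\gamma$. We write $(N)_n:=N(N-1)\cdots(N-n+1)$ and $\|P-Q\|:=\sup_A|P(A)-Q(A)|$. Logarithms are natural.

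A \emph{tree} is a nonempty subset $\bt$ of $\{0,1\}^\star$ that is closed under taking prefixes. Its maximal elements form the set $\LL(\bt)$ of \emph{leaves}, and $M(\bt):=\#\LL(\bt)$. For distinct $z_1,\ldots,z_n\in\{0,1\}^\infty$, the radix sort tree $\RR(z_1,\ldots,z_n)$ is the finite tree with one leaf for each $z_i$, namely the shortest prefix of $z_i$ that is not a prefix of any other $z_j$. Let $\bS_n$ be the set of these trees and $\bS:=\bigsqcup_n\bS_n$. For $n\ge2$, a finite tree with $n$ leaves is in $\bS_n$ exactly when it contains the sibling of each of its leaves. If $Z_1,Z_2,\ldots$ are i.i.d.\ with diffuse distribution $\nu$, then $\nR_n:=\RR(Z_1,\ldots,Z_n)$, $n\in\bN$, is a Markov chain, the \emph{radix sort tree chain} with source $\nu$. We write $P_n^\nu$ for the distribution of $\nR_n$, and $R_n$ for $\prescript{\gamma}{}{R}_n$.

For $\bt\in\bS_N$, the \emph{bridge} $(R_1^\bt,\ldots,R_N^\bt)$ is $(R_1,\ldots,R_N)$ conditioned on $\{R_N=\bt\}$. Let $Q_n^\bt$ be the distribution of $R_n^\bt$. The \emph{Doob--Martin kernel} is
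\[
K(\bs,\bt):=\frac{Q_n^\bt(\bs)}{P_n^\gamma(\bs)},\qquad \bs\in\bS_n,\ n\le M(\bt).
\]
An \emph{infinite bridge} is a Markov chain $(R_n^\infty)_{n\in\bN}$, with $R_n^\infty\in\bS_n$, whose backward transition probabilities are those of $(R_n)_{n\in\bN}$. The main result of Evans and Wakolbinger \cite[Theorem 1.1]{EW} consists of the following assertions.
\begin{itemize}
\item[(EW1)] The infinite bridges with almost surely trivial tail $\sigma$-field are, in distribution, the chains $(\nR_n)_{n\in\bN}$ with $\nu$ diffuse.
\item[(EW2)] Every infinite bridge is, in distribution, a unique mixture of these chains.
\item[(EW3)] An infinite bridge has trivial tail $\sigma$-field exactly when its initial segments are the distributional limits of those of the bridges to some trees $\bt_k$ with $M(\bt_k)\to\infty$.
\end{itemize}

These assertions do not cover all limits of the kernel, because the sets $\bS_n$, $n\ge2$, are infinite and mass can escape. Let $\partial\bS$ be the set of all pointwise limits of $K(\cdot,\bt_k)$ along sequences with $M(\bt_k)\to\infty$, equipped with the topology of pointwise convergence. For any $\nu\in\cP$ put
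\[
h_\nu(\bs):=\prod_{y\in\LL(\bs)}\frac{\nu(y)}{\gamma(y)},\qquad \bs\in\bS.
\]
It is shown in \cite[Remark 4.1 and Section 8]{EW} that $h_\nu$ is such a limit, that it is not harmonic if $\nu$ has an atom, and, by an example, that different sources with atoms may have the same $h_\nu$. The equality of the full and the minimal boundary stated in \cite{EW} thus concerns the harmonic elements of $\partial\bS$.

To describe all of $\partial\bS$, call a word $u$ \emph{divided} for $\nu$ if $\tau(u)$ contains at least two points of the support of $\nu$. Let $\TT(\nu)$ consist of $\emptyset$ and of the children $v$ of divided words that have $\nu(v)>0$. This is the, possibly infinite, radix sort tree of the support of $\nu$. Its non-leaf vertices are the divided words, and its leaves correspond to the isolated points of the support. A \emph{cherry} is a pair of sibling leaves. Declare $\nu\sim\nu'$ if $\TT(\nu)=\TT(\nu')$ and the functions $u\mapsto\nu(u)$ and $u\mapsto\nu'(u)$ on this tree agree after the two values are interchanged at some (possibly none) of the cherries. A diffuse source is equivalent only to itself. Finally, associate with $\bt\in\bS$ the diffuse source
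\[
\mu_\bt:=\frac1{M(\bt)}\sum_{v\in\LL(\bt)}\gamma(\,\cdot\mid\tau(v)).
\]

\begin{theorem}
\label{T:limits}
Let $(\bt_k)_{k\in\bN}$ be a sequence in $\bS$ with $M(\bt_k)\to\infty$.
\begin{itemize}
\item[(a)] The map $\nu\mapsto h_\nu$ induces a homeomorphism from $\cP/{\sim}$ onto $\partial\bS$.
\item[(b)] The functions $K(\cdot,\bt_k)$ converge on $\bS$ if and only if they converge on $\bS_2\cup\bS_3$, and if and only if all weak limit points $\nu$ of $(\mu_{\bt_k})$ are equivalent. The limit is then $h_\nu$.
\item[(c)] The initial segments of the bridges to $\bt_k$ converge in distribution to those of an infinite bridge if and only if $R_2^{\bt_k}$ converges in distribution in the discrete space $\bS_2$, and if and only if $\mu_{\bt_k}$ converges weakly to a diffuse source $\nu$. The limit is then $(\nR_n)_{n\in\bN}$.
\item[(d)] An infinite bridge has trivial tail $\sigma$-field if and only if $R_2^\infty$ has distribution $P_2^\nu$ for some diffuse $\nu$. The bridge is then distributed as $(\nR_n)_{n\in\bN}$.
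\end{itemize}
\end{theorem}

The set $\bS_3$ cannot be omitted from (b); see Example~\ref{E:three}.

Our main results are quantitative. Finite and infinite bridges all have the same backward transition probabilities, so the total variation distance between two of them up to time $n$ equals the distance between their distributions at time $n$. The distance from a finite bridge to the set of infinite bridges turns out not to depend on the shape of its endpoint.

\begin{theorem}
\label{T:exact}
For every $\bt\in\bS_N$ and $1\le n\le N$, the minimum over all infinite bridges of the total variation distance between the distributions of $(R_1^\bt,\ldots,R_n^\bt)$ and $(R_1^\infty,\ldots,R_n^\infty)$ is
\[
1-\frac{(N)_n}{N^n}.
\]
It is attained by the radix sort tree chain with source $\mu_\bt$.
\end{theorem}

Now fix a diffuse $\nu$. The natural approximating sequence in (EW3) is the chain itself, $\bt_N=\nR_N$. Put
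\[
D_\nu(n,N):=\bigl\|Q_n^{\nR_N}-P_n^\nu\bigr\|,\qquad \beta_\nu(n,N):=\bE D_\nu(n,N).
\]
The random variable $D_\nu(n,N)$ is the error in the approximation of (EW3). The number $\beta_\nu(n,N)$ is the total variation distance between the distribution of $(\nR_n,\nR_N)$ and the product of its marginals, so it also quantifies the tail triviality in (EW1). Both are governed by the sum of the reciprocal masses of the leaves,
\[
W_n:=\sum_{y\in\LL(\nR_n)}\frac1{\nu(y)}.
\]

Call $\nu$ \emph{regular with entropy $H$} if, for some constants $\delta,H>0$,
\begin{equation}
\label{regular}
\begin{gathered}
\nu(ua)\ge\delta\,\nu(u)\quad\text{for all }u\in\{0,1\}^\star,\ a\in\{0,1\},\\
\lim_{k\to\infty}-\frac1k\log\nu(z|k)=H\quad\text{for $\nu$-a.e.\ }z,
\end{gathered}
\end{equation}
where $z|k$ is the prefix of $z$ of length $k$. For instance, $\gamma$ is regular with entropy $\log2$. With $\Phi$ the standard normal distribution function, set
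\[
\Psi(\lambda):=2\Phi(\sqrt\lambda/2)-1=\operatorname{erf}\sqrt{\lambda/8}.
\]

\begin{theorem}
\label{T:rates}
There is an absolute constant $c>0$ for which the following hold.
\begin{itemize}
\item[(a)] For every diffuse $\nu$ and all $2\le n\le N$,
\[
c\,\bE\min\Bigl\{1,\sqrt{W_n/N}\Bigr\}\le\beta_\nu(n,N)\le2\,\bE\min\Bigl\{1,\sqrt{W_n/N}\Bigr\}.
\]
\item[(b)] For every diffuse $\nu$ and all $2\le n\le N$,
\[
\beta_\nu(n,N)\ge c\min\Bigl\{1,\sqrt{n^2\log n/N}\Bigr\}.
\]
Moreover, $\beta_\nu(n,N)\to1$ uniformly in $\nu$ as $n^2\log n/N\to\infty$.
\item[(c)] If $\nu$ is regular with entropy $H$, then
\[
\lim_{n\to\infty}\ \sup_{N\ge n}\ \bE\left|\frac{D_\nu(n,N)}{\Psi\bigl(n^2\log n/(HN)\bigr)}-1\right|=0.
\]
In particular, if $N\to\infty$ and $n\sim x\sqrt{N/\log N}$ with $0<x<\infty$, then $D_\nu(n,N)\to2\Phi\bigl(x/\sqrt{8H}\bigr)-1$ in probability.
\end{itemize}
\end{theorem}

There are thus two different thresholds. When $\sqrt{N/\log N}\ll n\ll\sqrt N$, the first $n$ steps of the bridge to $\nR_N$ are asymptotically indistinguishable from those of some radix sort tree chain. Whatever $\nu$ may be, they are nevertheless asymptotically singular to those of the chain with source $\nu$.

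We comment on related work. Doob--Martin boundaries of other tree-valued chains and the corresponding infinite bridges are found in \cite{EGW12, EGW17, EWpat, Geldbach, Zhang}. The source $\mu_\bt$ is a variant of an embedding of binary trees into $\cP$ used by Gr\"ubel \cite{Gruebel} for convergence of subtree sizes, a topology in which no sources are identified. Theorem~\ref{T:limits}(d) is in the spirit of the forcing results for quasirandom graphs \cite{CGW}. The quantity $1-(N)_n/N^n$ is the distance between sampling with and without replacement from $N$ distinct balls, and it underlies the finite de Finetti theorem of Diaconis and Freedman \cite{Freedman, DF}. We use their coupling, and the new point in Theorem~\ref{T:exact} is that every radix sort tree is a worst case. Finite de Finetti theorems for other families of trees are due to Hollering and Sullivant \cite{HS} and to Zhang \cite{Zhang}. The latter compares bridges in the Hoffman graph of rooted trees with a paintbox built from their endpoint and finds the worst-case threshold $\sqrt N$. We know of no earlier result along the lines of Theorem~\ref{T:rates}. Its proof uses the projection method of Hoeffding and H\'ajek and Le Cam's quadratic expansion of a log-likelihood ratio (see \cite[Chapters 7, 11, 12]{vdV}). A similar transition from normal to lognormal behavior is known for elementary symmetric polynomials of increasing order \cite{vEH}. The factor $\log n$ comes from a weak law for $W_n$ akin to Feller's law for the St.~Petersburg game \cite[Section X.4]{Feller}.

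The paper is organized as follows. Section~\ref{S:kernel} records the sampling description of bridges. Section~\ref{S:equivalent} determines when two sources give the same function $h_\nu$, and Section~\ref{S:proofs12} proves Theorems~\ref{T:limits} and~\ref{T:exact}. Sections~\ref{S:likelihood} and~\ref{S:masses} study the likelihood ratio of a bridge and the statistic $W_n$. They are combined in Section~\ref{S:proof3} to prove Theorem~\ref{T:rates}. Section~\ref{S:examples} contains examples.

\section{The Doob--Martin kernel}
\label{S:kernel}

Let $\bs\in\bS_n$. It is immediate from the definitions that $z_1,\ldots,z_n$ are distinct and $\RR(z_1,\ldots,z_n)=\bs$ if and only if
\begin{equation}
\label{one_each}
\text{each of the sets $\tau(y)$, $y\in\LL(\bs)$, contains exactly one $z_i$.}
\end{equation}
Consequently,
\begin{equation}
\label{marginal}
P_n^\nu(\bs)=n!\prod_{y\in\LL(\bs)}\nu(y)=h_\nu(\bs)P_n^\gamma(\bs).
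\end{equation}
We take \eqref{marginal} as the definition of $P_n^\nu$ when $\nu$ has atoms. In all cases the total mass of $P_n^\nu$ is the probability that $n$ independent strings from $\nu$ are distinct.

Parts (a) and (b) of the next lemma restate the backward dynamics and the kernel computed in \cite[Sections 3 and 4]{EW}.

\begin{lemma}
\label{L:sampling}
Let $\bt=\RR(z_1,\ldots,z_N)$ and $1\le n\le N$.
\begin{itemize}
\item[(a)] If $\pi$ is a uniform random permutation of $\{1,\ldots,N\}$, then the tree $\RR(z_{\pi(1)},\ldots,z_{\pi(n)})$ has distribution $Q_n^\bt$. It is contained in $\bt$.
\item[(b)] For $\bs\in\bS_n$,
\[
Q_n^\bt(\bs)=\frac{n!}{(N)_n}\prod_{y\in\LL(\bs)}\#\{j\le N:z_j\in\tau(y)\}.
\]
\item[(c)] $\|Q_n^\bt-P_n^{\mu_\bt}\|\le1-(N)_n/N^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_i\le z_i$ be the leaves of $\bt$. They are pairwise incomparable, so a prefix of $v_i$ is a prefix of $z_j$ exactly when it is a prefix of $v_j$. Hence the radix sort tree of any subfamily of the $z_i$ is contained in $\bt$ and depends only on the corresponding leaves $v_i$. By exchangeability, given $R_N=\bt$ the assignment of the $N$ inputs to the leaves of $\bt$ is uniform. This proves (a), and (b) follows from (a) and \eqref{one_each}.

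A string with distribution $\mu_\bt$ is obtained by choosing a uniform leaf of $\bt$ and appending fair coin tosses. For $n$ independent such strings, the chosen leaves are distinct with probability $(N)_n/N^n$. Given this event they are a uniform sample without replacement, and the radix sort tree has distribution $Q_n^\bt$. This proves (c).
\end{proof}

\section{Equivalent sources}
\label{S:equivalent}

The elements of $\bS_2$ are the trees $\bc_v$, $v\in\{0,1\}^\star$, where $\bc_v$ has leaves $v0$ and $v1$. We have $P_2^\nu(\bc_v)=2\nu(v0)\nu(v1)$. Two distinct strings both lie in $\tau(u)$ exactly when their longest common prefix extends $u$. Therefore
\begin{equation}
\label{square}
\nu(u)^2=\sum_{v\ge u}P_2^\nu(\bc_v)\qquad\text{if $\nu$ is diffuse.}
\end{equation}
When atoms are allowed, this identity is replaced by the following result.

\begin{proposition}
\label{P:fibers}
For $\nu,\nu'\in\cP$ the following are equivalent:
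\textup{(i)} $h_\nu=h_{\nu'}$ on $\bS$;
\textup{(ii)} $h_\nu=h_{\nu'}$ on $\bS_2\cup\bS_3$;
\textup{(iii)} $\nu\sim\nu'$.
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). To see that (ii) implies (iii), we reconstruct the equivalence class of $\nu$ from $P_2^\nu$ and $P_3^\nu$.

A word $u$ is divided if and only if $P_2^\nu(\bc_v)>0$ for some $v\ge u$. Let $u$ be divided. If $P_2^\nu(\bc_u)>0$, then both children of $u$ belong to $\TT(\nu)$. Otherwise exactly one child does, and it is the only divided child. So $P_2^\nu$ determines $\TT(\nu)$.

We recover the masses by induction from $\nu(\emptyset)=1$. Suppose that $u$ is divided and $\nu(u)$ is known. There are three cases.

\smallskip\noindent
{\bf Case I.} Only one child of $u$ is in $\TT(\nu)$. Then that child has mass $\nu(u)$.

\smallskip\noindent
{\bf Case II.} Both children are in $\TT(\nu)$ and at least one of them, say $ua$, is divided. Choose $v\ge ua$ with $P_2^\nu(\bc_v)>0$. The tree $\bs$ with leaves $v0$, $v1$, $u\bar a$ is in $\bS_3$, and
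\[
P_3^\nu(\bs)=3\,\nu(u\bar a)\,P_2^\nu(\bc_v).
\]
This determines $\nu(u\bar a)$, and hence $\nu(ua)=\nu(u)-\nu(u\bar a)$.

\smallskip\noindent
{\bf Case III.} The children of $u$ form a cherry. The sum of their masses is $\nu(u)$ and the product is $P_2^\nu(\bc_u)/2$, so the unordered pair of masses is determined.

\smallskip
In every case the masses of the divided children of $u$ are determined, so the induction continues. This proves (iii).

Finally, assume (iii). Let $\bs\in\bS_n$ with $n\ge2$ and $h_\nu(\bs)>0$. Every non-leaf vertex of $\bs$ is a prefix of at least two leaves of $\bs$, and these have positive mass. Such a vertex is therefore divided, and $\bs\subseteq\TT(\nu)$. If a leaf of $\bs$ belongs to a cherry of $\TT(\nu)$, then its sibling is a vertex of $\bs$ and a leaf of $\TT(\nu)$, hence a leaf of $\bs$. So $\LL(\bs)$ contains either both members of a cherry of $\TT(\nu)$ or neither, and $h_{\nu'}(\bs)=h_\nu(\bs)$. The same argument applies if $h_{\nu'}(\bs)>0$, and (i) follows.
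\end{proof}

\section{Proofs of Theorems~\ref{T:limits} and~\ref{T:exact}}
\label{S:proofs12}

\begin{proof}[Proof of Theorem~\ref{T:limits}]
By Lemma~\ref{L:sampling}(c), $K(\bs,\bt_k)-h_{\mu_{\bt_k}}(\bs)\to0$ for each $\bs$. The sets $\tau(y)$ are open and closed, so $\nu\mapsto h_\nu$ is continuous. Hence
\begin{equation}
\label{subseq}
K(\cdot,\bt_k)\to h_\nu\quad\text{along any subsequence on which }\mu_{\bt_k}\to\nu.
\end{equation}

\noindent
(a) By \eqref{subseq} and the compactness of $\cP$, each element of $\partial\bS$ is of the form $h_\nu$. Conversely, given $\nu\in\cP$, let $\bt_k$ be the radix sort tree of a set of strings with exactly $2+\lfloor4^k\nu(u)\rfloor$ elements in $\tau(u)$ for each word $u$ of length $k$. All leaves of $\bt_k$ have length greater than $k$, and the number of those that extend a fixed word $v$ is $4^k\nu(v)+O(2^k)$. So $\mu_{\bt_k}\to\nu$ and $h_\nu\in\partial\bS$. By Proposition~\ref{P:fibers}, $\nu\mapsto h_\nu$ induces a continuous bijection from the compact space $\cP/{\sim}$ onto the Hausdorff space $\partial\bS$. Such a map is a homeomorphism.

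\smallskip\noindent
(b) If $K(\cdot,\bt_k)$ converges on $\bS_2\cup\bS_3$, then by \eqref{subseq} and Proposition~\ref{P:fibers} all limit points of $(\mu_{\bt_k})$ are equivalent. If all limit points are equivalent, then they have the same function $h_\nu$. Every subsequence of $(K(\cdot,\bt_k))$ then has a further subsequence converging to this function, so the whole sequence converges to it.

\smallskip\noindent
(c) Convergence of the initial segments includes convergence of $R_2^{\bt_k}$. Suppose that $R_2^{\bt_k}$ converges in distribution, and let $\nu$ be a limit point of $(\mu_{\bt_k})$. By \eqref{subseq}, the limit distribution is $P_2^\nu$. It has total mass one, so $\nu$ is diffuse, and it determines $\nu$ through \eqref{square}. Thus $\mu_{\bt_k}\to\nu$. Finally, if $\mu_{\bt_k}\to\nu$ with $\nu$ diffuse, then $Q_n^{\bt_k}$ converges pointwise to the probability measure $P_n^\nu$ for each $n$. By Scheff\'e's lemma it converges in total variation, and hence so do the distributions of the initial segments.

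\smallskip\noindent
(d) Necessity is part of (EW1). For sufficiency, use (EW2) to realize the bridge as a radix sort tree chain with a random diffuse source $\rho$. If $R_2^\infty$ has distribution $P_2^\nu$, then \eqref{square} gives $\bE[\rho(u)^2]=\nu(u)^2$, and so $\bE\rho(u)\le\nu(u)$, for every $u$. Both sides of this inequality sum to one over the words of a given length, so it is an equality. Hence $\Var\rho(u)=0$ for all $u$ and $\rho=\nu$ almost surely. The tail $\sigma$-field is trivial by (EW1).
\end{proof}

The lower bound in Theorem~\ref{T:exact} rests on a comparison with an occupancy problem. We will use it again in Section~\ref{S:masses}.

\begin{lemma}
\label{L:boxes}
Let $\bt$ be a finite tree, not necessarily in $\bS$, with at most $r$ leaves. There is a measurable map $\varphi:\{0,1\}^\infty\to\LL(\bt)$ such that, for all distinct $z_1,\ldots,z_n$,
\[
\#\bigl(\LL(\RR(z_1,\ldots,z_n))\cap\bt\bigr)\le\#\{\varphi(z_1),\ldots,\varphi(z_n)\}.
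\]
Consequently, $\bP\{\nR_n\subseteq\bt\}\le(r)_n/r^n$ for every diffuse $\nu$.
\end{lemma}

\begin{proof}
Let $\varphi(z)$ be the lexicographically first leaf of $\bt$ that extends the longest prefix of $z$ lying in $\bt$. If the leaf $y_i\le z_i$ of $\RR(z_1,\ldots,z_n)$ belongs to $\bt$, then $y_i\le\varphi(z_i)$. Distinct leaves $y_i$ have no common extension, which gives the first assertion.

On the event $\{\nR_n\subseteq\bt\}$ the i.i.d.\ variables $\varphi(Z_1),\ldots,\varphi(Z_n)$ are therefore distinct. Let $(q_1,\ldots,q_r)$ be their distribution, padded with zeros if necessary. They are distinct with probability $n!\sum_{i_1<\cdots<i_n}q_{i_1}\cdots q_{i_n}$, which is at most $(r)_n/r^n$ by Maclaurin's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
By Lemma~\ref{L:sampling}(a), $\bP\{R_n^\bt\subseteq\bt\}=1$. By (EW2) and Lemma~\ref{L:boxes}, $\bP\{R_n^\infty\subseteq\bt\}\le(N)_n/N^n$ for every infinite bridge. So the distance is at least $1-(N)_n/N^n$. Lemma~\ref{L:sampling}(c) shows that the chain with source $\mu_\bt$ attains this bound.
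\end{proof}

\section{Likelihood ratios of bridges}
\label{S:likelihood}

Fix a diffuse $\nu$ and $2\le n\le N$, and let $Z_1,\ldots,Z_N$ be i.i.d.\ with distribution $\nu$. Throughout this section $\bs\in\bS_n$ is a deterministic tree with $P_n^\nu(\bs)>0$, and $y$ ranges over its leaves. Put $p_y:=\nu(y)$ and $N_y:=\#\{j\le N:Z_j\in\tau(y)\}$. By Lemma~\ref{L:sampling}(b) and \eqref{marginal},
\[
\Lambda_\bs:=\frac{Q_n^{\nR_N}(\bs)}{P_n^\nu(\bs)}=\frac1{(N)_n}\prod_y\frac{N_y}{p_y}.
\]
Writing $d_N(\bs):=\bE(1-\Lambda_\bs)^+$, we have
\begin{equation}
\label{D_sum}
D_\nu(n,N)=\sum_\bs P_n^\nu(\bs)(1-\Lambda_\bs)^+,\qquad
\beta_\nu(n,N)=\sum_\bs P_n^\nu(\bs)\,d_N(\bs).
\end{equation}
Define
\begin{gather*}
W(\bs):=\sum_y\frac1{p_y},\qquad m(\bs):=\max_y\frac1{p_y},\\
f_\bs:=\sum_y\frac{\ind_{\tau(y)}}{p_y}-n,\qquad X_\bs:=\frac1N\sum_{j=1}^Nf_\bs(Z_j).
\end{gather*}
We drop $\bs$ from the notation when possible, and set $w:=W/N$ and $\sigma^2:=(W-n^2)/N$. The sets $\tau(y)$ are disjoint and $\sum_yp_y\le1$. It follows that
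\[
W\ge n^2,\qquad n\le m\le W,\qquad |f|\le m,\qquad \int f\,d\nu=0,\qquad\int f^2\,d\nu=W-n^2.
\]
In particular,
\begin{equation}
\label{X_moments}
\bE X=0,\qquad\bE X^2=\sigma^2\le w,\qquad\bE X^4\le(m/N)^2\sigma^2+3\sigma^4.
\end{equation}

The variable $\Lambda$ is the average of $\prod_yp_y^{-1}\ind\{Z_{\iota(y)}\in\tau(y)\}$ over all injections $\iota:\LL(\bs)\to\{1,\ldots,N\}$. It is therefore the density, with respect to the distribution of $(Z_1,\ldots,Z_N)$, of the following distribution $\bP^*$. Choose $\iota$ uniformly. Then, independently, draw $Z_{\iota(y)}$ from $\nu(\,\cdot\mid\tau(y))$ for each $y$ and draw the other $N-n$ strings from $\nu$. Under $\bP^*$ the vector $(N_y)$ is distributed as $(1+N'_y)$, where $(N'_y)$ are the counts of $N-n$ independent strings from $\nu$. Hence
\begin{equation}
\label{planted}
\bE[\Lambda X]=\bE^*X=\frac1N\sum_y\Bigl(\frac1{p_y}-n\Bigr)=\sigma^2,\qquad \Var^*X\le\sigma^2.
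\end{equation}
Since $\Lambda$ is a function of $(N_y)$, the number $d_N(\bs)=\frac12\bE|\Lambda-1|$ is the total variation distance between the distributions of $(N_y)$ under $\bP$ and under $\bP^*$. Passing from $N$ to $N+1$ applies the same Markov kernel to both distributions, that of adding one independent string. Thus
\begin{equation}
\label{monotone}
d_N(\bs)\text{ is nonincreasing in }N\ge n.
\end{equation}

\begin{lemma}
\label{L:bounds}
\leavevmode
\begin{itemize}
\item[(a)] If $w\le1$, then $\bE(\Lambda-1-X)^2\le5w^2$ and $\bE(\Lambda-1)^2\le6w$.
\item[(b)] In all cases, $d_N(\bs)\le2\min\{1,\sqrt w\}$.
\item[(c)] If $W\ge2n^2$, then $d_N(\bs)\ge\frac1{160}\min\{1,\sqrt w\}$ and $d_N(\bs)\ge1-16/w$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $A\subseteq\LL(\bs)$ we have $\bE\prod_{y\in A}N'_y=(N-n)_{\#A}\prod_{y\in A}p_y$. Expanding $\prod_y(1+N'_y)$ gives
\[
\bE\Lambda^2=\bE^*\Lambda=\sum_{k=0}^n\frac{(N-n)_{n-k}}{(N)_n}\,e_k,
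\]
where $e_k\le W^k/k!$ is the $k$th elementary symmetric function of the numbers $1/p_y$. Because $w\le1$, we have $N\ge W\ge n^2\ge2n$. The term with $k=0$ is
\[
\prod_{i=0}^{n-1}\Bigl(1-\frac n{N-i}\Bigr)\le e^{-n^2/N}\le1-\frac{n^2}N+\frac{w^2}2.
\]
Since $(N)_n=(N)_k(N-k)_{n-k}$, the coefficient of $e_k$ is at most $1/(N)_k$, which is at most $(2/N)^k$. So the term with $k=1$ is at most $w$, and the remaining terms sum to at most $\sum_{k\ge2}(2w)^k/k!\le(e^2-3)w^2$. Altogether,
\[
\bE(\Lambda-1)^2=\bE\Lambda^2-1\le\sigma^2+5w^2\le6w.
\]
By \eqref{X_moments} and \eqref{planted}, $\bE(\Lambda-1-X)^2=\bE(\Lambda-1)^2-\sigma^2\le5w^2$.

\smallskip\noindent
(b) We always have $d_N(\bs)\le1$, and if $w\le1$ then (a) gives $d_N(\bs)\le\frac12\sqrt{6w}$.

\smallskip\noindent
(c) Now $\sigma^2\ge w/2$. Suppose first that $w\le1/160$. Then \eqref{X_moments} gives $\bE X^4\le w^2\sigma^2+3\sigma^4\le4\sigma^4$. By H\"older's inequality,
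\[
\bE|X|\ge\frac{(\bE X^2)^{3/2}}{(\bE X^4)^{1/2}}\ge\frac\sigma2\ge\sqrt{w/8}.
\]
Using (a), we get $2d_N(\bs)\ge\sqrt{w/8}-\sqrt5\,w\ge\frac12\sqrt{w/8}$, so $d_N(\bs)\ge\sqrt w/12$. If $w>1/160$, apply this with $N$ replaced by $\tilde N:=\lceil160W\rceil$. As $N\le\tilde N\le161W$, \eqref{monotone} yields $d_N(\bs)\ge1/(12\sqrt{161})\ge1/160$.

For the second bound, Chebyshev's inequality with \eqref{X_moments} and \eqref{planted} gives
\[
d_N(\bs)\ge\bP\{X\le\sigma^2/2\}-\bP^*\{X\le\sigma^2/2\}\ge1-\frac8{\sigma^2}\ge1-\frac{16}w.\qedhere
\]
\end{proof}

When $W$ is much larger than both $m$ and $n^2$, these bounds can be replaced by asymptotics. The second assertion below will give the concentration of $D_\nu(n,N)$ about its mean.

\begin{lemma}
\label{L:gaussian}
Consider a sequence of quadruples $(n,N,\bs,b)$, with $b>0$, along which
\begin{equation}
\label{good}
\frac{W(\bs)}b\to1,\qquad\frac{m(\bs)+n^2}b\to0,\qquad\lambda:=\frac bN\to\alpha\in[0,\infty].
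\end{equation}
Then $d_N(\bs)/\Psi(\lambda)\to1$. If a second sequence of trees $\bs'\in\bS_n$ also satisfies \eqref{good}, and $b^{-1}\int f_\bs f_{\bs'}\,d\nu\to0$, then
\[
\frac{\bE\bigl[(1-\Lambda_\bs)^+(1-\Lambda_{\bs'})^+\bigr]}{\Psi(\lambda)^2}\to1.
\]
\end{lemma}

\begin{proof}
If $\alpha=\infty$, then $\Psi(\lambda)\to1$. By Lemma~\ref{L:bounds}(c), the $[0,1]$-valued variables $(1-\Lambda_\bs)^+$ and $(1-\Lambda_{\bs'})^+$ have means tending to $1$, and both assertions follow.

Let $\alpha<\infty$. We treat the two assertions together; for the first, omit all references to $\bs'$. The vector $(X_\bs,X_{\bs'})/\sqrt\lambda$ is a sum of $N$ i.i.d.\ centered vectors, and its covariance matrix tends to the identity. The coordinates of each summand are bounded by $\max\{m(\bs),m(\bs')\}/(N\sqrt\lambda)=o(\sqrt\lambda)=o(1)$. By Lindeberg's theorem,
\begin{equation}
\label{clt}
(X_\bs,X_{\bs'})/\sqrt\lambda\to(G,G')\quad\text{in distribution,}
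\end{equation}
where $G$ and $G'$ are independent and standard normal. By \eqref{X_moments}, the fourth moments of the left side are bounded.

\smallskip\noindent
{\bf Case I: $\alpha=0$.} By Lemma~\ref{L:bounds}(a), the $L^2$ norm of $(1-\Lambda_\bs)^+-(-X_\bs)^+$ is at most $\sqrt5\,w=o(\sqrt\lambda)$, and likewise for $\bs'$. By \eqref{clt} and uniform integrability,
\[
\frac{d_N(\bs)}{\sqrt\lambda}\to\bE G^+=\frac1{\sqrt{2\pi}},\qquad
\frac{\bE[(1-\Lambda_\bs)^+(1-\Lambda_{\bs'})^+]}\lambda\to\frac1{2\pi}.
\]
This suffices, because $\Psi(\lambda)\sim\sqrt{\lambda/(2\pi)}$ as $\lambda\to0$.

\smallskip\noindent
{\bf Case II: $0<\alpha<\infty$.} Now $w\to\alpha$, $m/N\to0$ and $n^2/N\to0$. Put $g_y:=\ind_{\tau(y)}/p_y-1$ and $\xi_y:=N^{-1}\sum_jg_y(Z_j)=N_y/(Np_y)-1$. Then
\[
X=\sum_y\xi_y,\qquad\Lambda=\frac{N^n}{(N)_n}\prod_y(1+\xi_y),\qquad\frac{N^n}{(N)_n}\to1.
\]
The fourth central moment of $N_y$ is at most $Np_y+3(Np_y)^2$. Hence
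\[
\sum_y\bE\xi_y^4\le w\bigl((m/N)^2+3m/N\bigr)\to0,
\]
and so $\max_y|\xi_y|\to0$ in probability.

Next, $\sum_y\xi_y^2=N^{-2}\sum_{i,j}g(Z_i,Z_j)$ with $g(z,z'):=\sum_yg_y(z)g_y(z')$. Note that $\int g_yg_{y'}\,d\nu=\ind\{y=y'\}/p_y-1$ and $0\le g(z,z)\le m^2+n\le2m^2$. The part of the sum with $i=j$ has mean $(W-n)/N\to\alpha$ and variance at most $2m^2W/N^3\to0$. Because $\int g(z,z')\,\nu(dz')=0$, the part with $i\ne j$ has mean zero and variance
\[
\frac{2N(N-1)}{N^4}\sum_{y,y'}\Bigl(\int g_yg_{y'}\,d\nu\Bigr)^2\le\frac{2(mW+n^2)}{N^2}\to0.
\]
Thus $\sum_y\xi_y^2\to\alpha$ in probability.

Since $|\log(1+x)-x+x^2/2|\le|x|^3$ for $|x|\le1/2$, we conclude that $\Lambda_\bs/\exp(X_\bs-\alpha/2)\to1$ in probability, and likewise for $\bs'$. By \eqref{clt}, $(\Lambda_\bs,\Lambda_{\bs'})$ converges in distribution to a pair of independent copies of $e^{\sqrt\alpha G-\alpha/2}$. The function $x\mapsto(1-x)^+$ is bounded and continuous on $[0,\infty)$, and
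\[
\bE\bigl(1-e^{\sqrt\alpha G-\alpha/2}\bigr)^+=\Phi(\sqrt\alpha/2)-\Phi(-\sqrt\alpha/2)=\Psi(\alpha).
\]
Both assertions follow.
\end{proof}

\section{Reciprocal leaf masses}
\label{S:masses}

We now evaluate the quantities of the previous section at the random tree $\nR_n=\RR(Z_1,\ldots,Z_n)$. Recall that $W_n=W(\nR_n)$. The first two results hold for every diffuse source.

\begin{proposition}
\label{P:universal}
For every diffuse $\nu$ and $n\ge2$,
\[
\bP\{W_n\ge2n^2\}\ge\frac19,\qquad
\bP\Bigl\{W_n\ge\frac{n^2\log n}{12}\Bigr\}\ge1-\frac{48}{\log n}.
\]
\end{proposition}

\begin{proof}
For $r\in\bN$ let $\bt_r:=\{u:\nu(u)\ge1/r\}$. This tree has at most $r$ leaves. It is finite, since otherwise it would contain an infinite path, and $\nu$ would have an atom. A leaf $y$ of $\nR_n$ that is not in $\bt_r$ has $1/\nu(y)>r$. With $r=2n^2$, Lemma~\ref{L:boxes} gives
\[
\bP\{W_n<2n^2\}\le\bP\{\nR_n\subseteq\bt_r\}\le\exp\Bigl(-\frac{n(n-1)}{2r}\Bigr)\le e^{-1/8}\le\frac89.
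\]

For the second bound, let $\varphi_r$ be the map of Lemma~\ref{L:boxes} for $\bt_r$, and put $C_r:=n-\#\{\varphi_r(Z_1),\ldots,\varphi_r(Z_n)\}$. At least $C_r$ leaves $y$ of $\nR_n$ have $1/\nu(y)>r$. Therefore
\[
W_n\ge\sum_{r\ge1}\#\{y\in\LL(\nR_n):1/\nu(y)>r\}\ge\sum_{r=n}^{n^2}C_r=:Y.
\]
Let $(q_1,\ldots,q_r)$ be the distribution of $\varphi_r(Z_1)$, padded with zeros. By convexity and Bonferroni's inequality, for $r\ge n$,
\[
\bE C_r=n-r+\sum_{i=1}^r(1-q_i)^n\ge n-r+r\Bigl(1-\frac1r\Bigr)^n\ge\binom n2\frac1r-\binom n3\frac1{r^2}\ge\frac{n^2}{6r}.
\]
Hence $\bE Y\ge\frac16n^2\log n$.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var F\le\sum_i\bE(F-F_i)^2$ whenever $F$ and $F_1,\ldots,F_n$ are square integrable functions of $Z_1,\ldots,Z_n$ and $F_i$ does not depend on $Z_i$. Take $F=C_r$ and $F_i=n-1-\#\{\varphi_r(Z_j):j\ne i\}$. Then $F-F_i$ is the indicator that $\varphi_r(Z_i)=\varphi_r(Z_j)$ for some $j\ne i$, and these indicators sum to at most $2C_r$. So $\Var C_r\le2\,\bE C_r$. The sum $Y$ has at most $n^2$ terms, so the Cauchy--Schwarz inequality gives $\Var Y\le2n^2\,\bE Y$. By Chebyshev's inequality, $\bP\{Y<\frac12\bE Y\}\le8n^2/\bE Y\le48/\log n$.
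\end{proof}

\begin{lemma}
\label{L:overlap}
If $\nu$ is diffuse and $S,S'$ are independent trees with distribution $P_n^\nu$, then $\bE\bigl|\int f_Sf_{S'}\,d\nu\bigr|\le2n^2$.
\end{lemma}

\begin{proof}
Put $F_\bs:=f_\bs+n\ge0$. By \eqref{one_each}, for every Borel set $A$,
\[
\int_AF_\bs\,d\nu=\sum_{y\in\LL(\bs)}\nu(A\mid\tau(y))=\bE\bigl[\#\{i\le n:Z_i\in A\}\bigm|\nR_n=\bs\bigr].
\]
Averaging over $\bs$ shows that $\bE F_S(z)=n$ for $\nu$-a.e.\ $z$. By independence, the nonnegative variable $\int F_SF_{S'}\,d\nu$ has mean $n^2$. It remains to note that $\int f_Sf_{S'}\,d\nu=\int F_SF_{S'}\,d\nu-n^2$.
\end{proof}

\begin{proposition}
\label{P:weak_law}
Let $\nu$ be regular with entropy $H$, and put $b_n:=n^2\log n/H$. Then $W_n/b_n\to1$ and $m(\nR_n)/b_n\to0$ in probability as $n\to\infty$, and $\sup_{n\ge2}\bE[(W_n/b_n)^{3/4}]<\infty$.
\end{proposition}

\begin{proof}
Constants $C$ in this proof depend only on $\nu$. By \eqref{regular}, the masses of the successive prefixes of any string are multiplied by at most $1-\delta$ at each step. Hence, for $0<x\le1$,
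\begin{equation}
\label{small_masses}
\sum_{u:\,\nu(u)\le x}\nu(u)^{5/4}=\int\sum_{u\le z:\,\nu(u)\le x}\nu(u)^{1/4}\,\nu(dz)\le Cx^{1/4}.
\end{equation}
Put $\ell:=\sqrt{\log n}$ and $U:=\{u:n^{-2}\le\nu(u)\le(n\ell)^{-1}\}$. Let $J_n(z)$ be the number of prefixes of $z$ in $U$. The geometric decay gives $J_n\le C\log n$, and the second condition in \eqref{regular} gives $J_n(z)/\log n\to1/H$ for $\nu$-a.e.\ $z$. By dominated convergence,
\begin{equation}
\label{entropy_count}
\sum_{u\in U}\nu(u)=\int J_n\,d\nu\sim\frac{\log n}H.
\end{equation}
Split $W_n=W^++W^0+W^-$ according to whether the parent $u$ of the leaf has $\nu(u)>(n\ell)^{-1}$, lies in $U$, or has $\nu(u)<n^{-2}$.

There are $n$ leaves, so $W^+\le n^2\ell/\delta=o(b_n)$.

A child of $u$ can be a leaf only if $\tau(u)$ contains at least two inputs. This has probability at most $n^2\nu(u)^2$, and the children of $u$ contribute at most $2/(\delta\nu(u))$ to $W_n$. By the subadditivity of $x\mapsto x^{3/4}$ and \eqref{small_masses},
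\begin{equation}
\label{W_minus}
\bE[(W^-)^{3/4}]\le Cn^2\sum_{u:\,\nu(u)<n^{-2}}\nu(u)^{5/4}\le C(n^2)^{3/4}.
\end{equation}
Thus $W^-/b_n\to0$ in probability. Since $m(\nR_n)\le n^2/\delta+W^-$, the assertion about $m(\nR_n)$ follows.

We compare $W^0$ with a $U$-statistic. For $z\ne z'$ and $u=z\wedge z'$, put
\[
\psi(z,z'):=\ind\{u\in U\}\Bigl(\frac1{\nu(u0)}+\frac1{\nu(u1)}\Bigr).
\]
With $n_u:=\#\{i\le n:Z_i\in\tau(u)\}$, let
\[
V:=\sum_{1\le i<j\le n}\psi(Z_i,Z_j)=\sum_{u\in U}n_{u0}\,n_{u1}\Bigl(\frac1{\nu(u0)}+\frac1{\nu(u1)}\Bigr).
\]
Because $\bP\{Z_1\wedge Z_2=u\}=2\nu(u0)\nu(u1)$, we have $\bE\psi(Z_1,Z_2)=2\sum_{u\in U}\nu(u)$. So $\bE V\sim b_n$ by \eqref{entropy_count}. Moreover, $\psi\le2n^2/\delta$ and
\[
\int\psi(z,z')\,\nu(dz')=\sum_{k:\,z|k\in U}\frac{\nu(z|k)}{\nu(z|(k+1))}\le\frac{J_n(z)}\delta\le C\log n.
\]
Terms of $V$ with disjoint pairs of indices are independent. Therefore
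\[
\Var V\le n^2\,\bE[\psi(Z_1,Z_2)^2]+n^3(C\log n)^2=O(n^4\log n)=o(b_n^2),
\]
and $V/b_n\to1$ in probability.

If a child of $u$ is a leaf, then $n_{u0}n_{u1}\ge1$, so $W^0\le V$. If $u\in U$ and $n_u\le2$, then $u$ contributes equally to $V$ and $W^0$: either $n_{u0}=n_{u1}=1$ and both children are leaves, or $n_{u0}n_{u1}=0$ and neither is. Consequently,
\[
0\le V-W^0\le\sum_{i<j}\psi(Z_i,Z_j)\,\ind\{n_{Z_i\wedge Z_j}\ge3\}.
\]
Given $Z_i$ and $Z_j$ with $Z_i\wedge Z_j=u\in U$, the probability that a third input lies in $\tau(u)$ is at most $n\nu(u)\le1/\ell$. So $\bE(V-W^0)\le\bE V/\ell=o(b_n)$, and $W_n/b_n\to1$ in probability.

The moment bound follows from the bound on $W^+$, from $\bE W^0\le\bE V\le Cb_n$, and from \eqref{W_minus}.
\end{proof}

\section{Proof of Theorem~\ref{T:rates}}
\label{S:proof3}

\noindent
(a) The upper bound follows from \eqref{D_sum} and Lemma~\ref{L:bounds}(b). For the lower bound, Lemma~\ref{L:bounds}(c) gives
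\[
\beta_\nu(n,N)\ge\frac1{160}\,\bE\Bigl[\min\bigl\{1,\sqrt{W_n/N}\bigr\}\,\ind\{W_n\ge2n^2\}\Bigr].
\]
The two factors inside the expectation are nondecreasing functions of $W_n$, so their covariance is nonnegative. By Proposition~\ref{P:universal}, the right side is at least $\frac1{1440}\bE\min\{1,\sqrt{W_n/N}\}$.

\medskip\noindent
(b) If $\log n\ge96$, then by Proposition~\ref{P:universal} we have $W_n\ge\frac1{12}n^2\log n$ with probability at least $1/2$. If $\log n<96$, then $W_n\ge n^2\ge\frac1{96}n^2\log n$ always. In both cases
\[
\bE\min\bigl\{1,\sqrt{W_n/N}\bigr\}\ge\frac1{10}\min\bigl\{1,\sqrt{n^2\log n/N}\bigr\}.
\]
So the first assertion follows from (a), with $c=1/14400$.

If $n^2\log n/N\to\infty$, then $n\to\infty$ because $N\ge n$. Eventually $\frac1{12}n^2\log n\ge2n^2$, and Lemma~\ref{L:bounds}(c) and Proposition~\ref{P:universal} give, for all $\nu$,
\[
\beta_\nu(n,N)\ge\Bigl(1-\frac{48}{\log n}\Bigr)\Bigl(1-\frac{192N}{n^2\log n}\Bigr)\to1.
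\]

\medskip\noindent
(c) Put $b_n:=n^2\log n/H$ and $\lambda:=b_n/N$. By passing to subsequences, it is enough to show that $D_\nu(n,N)/\Psi(\lambda)\to1$ in $L^1$ along any sequence of pairs $(n,N)$ with $N\ge n\to\infty$ on which $\lambda$ converges in $[0,\infty]$. Note that $\Psi(\lambda)/\min\{1,\sqrt\lambda\}$ is bounded away from $0$ and $\infty$ on $(0,\infty)$.

By Proposition~\ref{P:weak_law}, we can choose $\varepsilon_n\to0$ so slowly that $\varepsilon_n\log n\to\infty$ and the sets
\[
\cG_n:=\bigl\{\bs\in\bS_n:P_n^\nu(\bs)>0,\ |W(\bs)/b_n-1|\le\varepsilon_n,\ m(\bs)\le\varepsilon_nb_n\bigr\}
\]
satisfy $P_n^\nu(\cG_n)\to1$. Write $D_\nu(n,N)=D'+D''$, where $D'$ is the part of the first sum in \eqref{D_sum} with $\bs\in\cG_n$.

By Lemma~\ref{L:bounds}(b),
\[
\bE D''\le2\min\{1,\sqrt\lambda\}\;\bE\Bigl[\bigl(1+\sqrt{W_n/b_n}\bigr)\,\ind\{\nR_n\notin\cG_n\}\Bigr].
\]
The variables $\sqrt{W_n/b_n}$ are bounded in $L^{3/2}$ by Proposition~\ref{P:weak_law}. Hence $\bE D''=o(\Psi(\lambda))$.

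Any choice of trees $\bs\in\cG_n$ satisfies \eqref{good} with $b=b_n$. So Lemma~\ref{L:gaussian} shows that $d_N(\bs)/\Psi(\lambda)\to1$ uniformly over $\bs\in\cG_n$, and $\bE D'/\Psi(\lambda)\to1$.

Finally,
\[
\bE[(D')^2]=\sum_{\bs,\bs'\in\cG_n}P_n^\nu(\bs)P_n^\nu(\bs')\,\bE\bigl[(1-\Lambda_\bs)^+(1-\Lambda_{\bs'})^+\bigr].
\]
By Lemma~\ref{L:overlap} and Markov's inequality, the pairs with $|\int f_\bs f_{\bs'}\,d\nu|>\varepsilon_nb_n$ have total weight at most $2H/(\varepsilon_n\log n)\to0$. For $\bs\in\cG_n$, Lemma~\ref{L:bounds}(a) gives
\[
\bE\bigl[((1-\Lambda_\bs)^+)^2\bigr]\le\min\{1,6W(\bs)/N\}=O(\Psi(\lambda)^2).
\]
By the Cauchy--Schwarz inequality, these pairs contribute $o(\Psi(\lambda)^2)$. For the remaining pairs, Lemma~\ref{L:gaussian} shows that the expectation is $(1+o(1))\Psi(\lambda)^2$, again uniformly. Hence $\bE[(D')^2]/\Psi(\lambda)^2\to1$. It follows that $D'/\Psi(\lambda)\to1$ in $L^2$, and so $D_\nu(n,N)/\Psi(\lambda)\to1$ in $L^1$.

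If $n\sim x\sqrt{N/\log N}$, then $\log n\sim\frac12\log N$ and $\lambda\to x^2/(2H)$. This gives the last assertion of the theorem. \qed

\section{Examples of sources}
\label{S:examples}

\begin{example}
The memoryless source with letter probabilities $p$ and $1-p$, where $0<p<1$, is regular with $H=-p\log p-(1-p)\log(1-p)$, by the strong law of large numbers. A Markov source with positive initial and transition probabilities is regular with $H$ its entropy rate, by the ergodic theorem. Multiplying a regular source by a probability density that is bounded away from $0$ and $\infty$ preserves both regularity and $H$. For all of these sources, Theorem~\ref{T:rates}(c) gives
\[
\beta_\nu(n,N)\sim n\sqrt{\frac{\log n}{2\pi HN}}\qquad\text{as }n\to\infty\text{ and }\frac{n^2\log n}N\to0.
\]
Theorem~\ref{T:rates}(a) and the moment bound in Proposition~\ref{P:weak_law} also give $\beta_\nu(n,N)\le C\min\{1,\sqrt{n^2\log n/N}\}$ for all $2\le n\le N$, with $C$ depending only on $\nu$. The universal lower bound in Theorem~\ref{T:rates}(b) is therefore optimal up to the value of $c$.
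\end{example}

\begin{example}
There is no universal upper rate, even for $n=2$. Let $q_0\ge q_1\ge\cdots>0$ sum to one, and let $\nu:=\sum_kq_k\,\gamma(\,\cdot\mid\tau(1^k0))$, where $1^k$ is the word consisting of $k$ ones. If $Z_1,Z_2\in\tau(1^N)$, then almost surely some leaf of $\nR_2$ extends a word $1^k0$ with $k\ge N$. That leaf has mass at most $q_N\le1/N$, so $W_2\ge N$. By Theorem~\ref{T:rates}(a),
\[
\beta_\nu(2,N)\ge c\Bigl(\sum_{k\ge N}q_k\Bigr)^2.
\]
A suitable choice of $(q_k)$ makes the right side tend to zero as slowly as we please.
\end{example}

\begin{example}
\label{E:three}
Fix strings $z\in\tau(00)$, $z'\in\tau(01)$ and $z''\in\tau(1)$, and put
\[
\nu:=\tfrac19(2\delta_z+2\delta_{z'}+5\delta_{z''}),\qquad
\nu':=\tfrac19(\delta_z+4\delta_{z'}+4\delta_{z''}).
\]
Both $P_2^\nu$ and $P_2^{\nu'}$ give mass $40/81$ to $\bc_\emptyset$, mass $8/81$ to $\bc_0$, and no mass to any other tree. However, the leaf $1$ of $\TT(\nu)=\TT(\nu')$ is not in a cherry and $\nu(1)\ne\nu'(1)$, so $\nu\not\sim\nu'$. Interlace two sequences of trees whose kernels converge to $h_\nu$ and $h_{\nu'}$, respectively. The kernels of the resulting sequence converge on $\bS_2$ but not on $\bS_3$. Trees with three leaves are thus needed in Theorem~\ref{T:limits}(b).
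\end{example}

\end{document}
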